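\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathptmx}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{theorem}

\title{\sc On the stability of the vortex line in a trapped Bose--Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
{\theorembodyfont{\normalfont}\newtheorem{example}[theorem]{Example}}

\newenvironment{proof}%
 {\addvspace\baselineskip\noindent{\sc Proof:}\quad}{\hfill$\Box$\par\addvspace\baselineskip}
\newenvironment{proofof}[1]%
 {\addvspace\baselineskip\noindent{\sc Proof of #1:}\quad}{\hfill$\Box$\par\addvspace\baselineskip}

\newcommand\RR{\mathbb{R}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\mb{\bar m}
\newcommand\tb{\tilde b}
\renewcommand\Re{\operatorname{Re}}

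\begin{document}
\maketitle

\begin{abstract}
We study the straight, singly quantized vortex line of the three-dimensional Gross--Pitaevskii equation in an axisymmetric trap. This solution is a saddle point of the energy, and the evidence for its stability has been numerical or formal. It is also a relative equilibrium with a circle of isotropy, so it has a whole line of velocities, any of which may be used in the energy--momentum test. For uniformly convex traps of quadratic growth and large chemical potential $\mu$, we prove that the velocities passing the test form an interval whose ends are of order $\mu^{-1}\log\mu$ and $\mu^{-1/3}$. The vortex line is therefore Lyapunov stable modulo phase in the energy space, whatever the aspect ratio of the trap.
\end{abstract}

\paragraph{Introduction}
The simplest rotating state of a trapped Bose--Einstein condensate has one vortex line, of unit charge, lying along the axis of the trap. It was noticed early on that this state does not minimize the energy, even locally, since energy is released when the line moves off the axis \cite{Ro97}. The Gross--Pitaevskii equation has no dissipation, however, and the question remains whether a solution that starts near the vortex stays near it for all time.

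Numerical studies indicate that it does. Linear stability was found by Pu, Law, Eberly and Bigelow \cite{PLEB99} and by Koll\'ar and Pego \cite{KP12} in the plane, and by Garc\'ia-Ripoll and P\'erez-Garc\'ia \cite{GP99} in space. The last authors also observed that the vortex becomes a local minimum in a suitably rotating frame. For large chemical potential $\mu$, the Thomas--Fermi regime, formal asymptotics predict that this requires an angular velocity of order at least $\mu^{-1}\log\mu$ \cite{SF00}, and that surface waves destroy the minimum at order $\mu^{-1/3}$ \cite{An01}. Rigorous results are more limited. For planar vortices of small amplitude, Garc\'ia-Azpeitia and Pelinovsky \cite{GAP17}, completing work of Pelinovsky and Kevrekidis \cite{PK13}, found a frame in which the Hessian has no negative eigenvalue. In the Thomas--Fermi regime, Ignat and Millot \cite{IM06} located the first vortex of planar ground states, and Jerrard \cite{Je07} constructed local minimizers in space with vorticity near prescribed curves. These variational arguments do not identify the minimizers with the symmetric solution. Indeed, for the limiting line energy of \cite{AR01}, Aftalion and Jerrard \cite{AJ02} showed that the first vortex in a sufficiently elongated trap is bent.

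Here we prove nonlinear stability of the straight vortex line in space, for all large $\mu$, and confirm both predicted orders of magnitude. To our knowledge neither has been proved before for any three-dimensional trap. The starting point is the principle of Montaldi and Rodr\'iguez-Olmos \cite{MRO11}, which refines criteria of Lerman--Singer \cite{LS98} and Ortega--Ratiu \cite{OR99}: a relative equilibrium with continuous isotropy has many velocities, and a definite Hessian for any one of them gives stability. The trap need not actually rotate. What has to be shown is that a single velocity can be fast enough to control every displacement and bending of the line, including its ends where the density degenerates, and slow enough to excite no surface wave.

The threshold for $\mu$ depends on the trap and we do not compute it. Nonlinear stability for moderate values of $\mu$ is not settled here.

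\paragraph{Setup and background}
Let $(r,\theta,x_3)$ be cylindrical coordinates on $\RR^3$ and put $s=r^2$. A subscript $s$ denotes the derivative at fixed $x_3$, and integrals are over $\RR^3$ unless stated otherwise. The Gross--Pitaevskii equation is
\begin{equation}\label{eq:GP}
 i\partial_t\Psi=-\Delta\Psi+V\Psi+|\Psi|^2\Psi .
\end{equation}
By a \emph{convex trap} we mean a smooth axisymmetric function $V$ whose derivatives of order two and higher are bounded, and whose Hessian is bounded below by a positive constant. The harmonic traps $r^2+\omega^2x_3^2$ are examples, for every $\omega>0$. After translating along the axis, adding a constant to $V$ and rescaling, we may assume that $V$ has minimum value $0$ at the origin and that $2a\le\nabla^2V\le2$ for some $a\in(0,1]$. Then
\begin{equation}\label{eq:V}
 a|x|^2\le V\le|x|^2,\qquad |\nabla V|\le2|x|,\qquad x\cdot\nabla V\ge2a|x|^2,\qquad a\le V_s\le1 .
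\end{equation}
Equation (\ref{eq:GP}) is globally well posed in $\Sigma=\{\Psi\in H^1: |x|\Psi\in L^2\}$, and its solutions, which are continuous curves in $\Sigma$, conserve
\[
 E=\int|\nabla\Psi|^2+V|\Psi|^2+\tfrac12|\Psi|^4,\qquad N=\int|\Psi|^2,\qquad L=\int\bar\Psi\,(-i\partial_\theta\Psi);
\]
see \cite[Section 9.2]{Ca03} and \cite{AMS12}. The pair $(N,L)$ is the momentum of the torus of phase changes and rotations.

For $\mu$ large, minimizing $E-\mu N$ over functions of the form $f(r,x_3)e^{i\theta}$ produces the \emph{vortex line} $\psi=fe^{i\theta}$, with $f>0$ off the axis. It is a Schwartz function, by standard elliptic estimates, and $e^{-i\mu t}\psi$ solves (\ref{eq:GP}). With the notation
\[
 \rho=f^2,\qquad m=\mu-V,\qquad H_j=-\Delta+j^2/s+\rho-m,
\]
the equation for the profile is $H_1f=0$. The form domain of $H_j$ consists of the axisymmetric $u\in\Sigma$ with $ju/r\in L^2$. Smooth functions with compact support off the axis are dense in it, even for $j=0$, because a line in $\RR^3$ has zero capacity. We call these \emph{test functions}.

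A rotation of $\psi$ can be undone by a change of phase, so $\psi$ has a circle of isotropy. Accordingly $\psi$ is a critical point of the augmented Hamiltonian
\[
 h_\Omega=E-\mu N-\Omega(L-N)
\]
for \emph{every} $\Omega\in\RR$, and we refer to $\Omega$ as the velocity. The quadratic part of $h_\Omega(\psi+\phi)$ is
\[
 Q(\phi)=\int|\nabla\phi|^2+(\rho-m)|\phi|^2+2\rho\,(\Re e^{-i\theta}\phi)^2\;-\;\Omega\bigl(L(\phi)-N(\phi)\bigr).
\]
The direction $i\psi$ of the group orbit lies in the kernel of $Q$. We say that $\Omega$ is \emph{definite} if $Q$ is bounded below by a positive multiple of $\|\phi\|_\Sigma^2$ on the real $L^2$-orthogonal complement of $i\psi$.

The letters $c$ and $C$ denote positive constants depending only on $V$, and $\asymp$ means that a ratio lies between two such constants. We write $t_\pm=\max(\pm t,0)$.

\paragraph{Main result}
The velocity $\Omega=0$ is never definite (Example \ref{eg}). The theorem says which velocities are.

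\begin{theorem}\label{thm}
Let $V$ be a convex trap. There is a $\mu_*$ such that for every $\mu\ge\mu_*$ the definite velocities of the vortex line $\psi$ form a non-empty interval $(\Omega_-,\Omega_+)$, with
\[
 \Omega_-\asymp\frac{\log\mu}{\mu},\qquad \Omega_+\asymp\mu^{-1/3}.
\]
Moreover $\psi$ is Lyapunov stable modulo phase: there are $\varepsilon_\mu,C_\mu>0$ such that every solution of (\ref{eq:GP}) with $\|\Psi(0)-\psi\|_\Sigma\le\varepsilon_\mu$ satisfies
\[
 \sup_{t\in\RR}\ \inf_{\gamma\in\RR}\|\Psi(t)-e^{i\gamma}\psi\|_\Sigma\le C_\mu\|\Psi(0)-\psi\|_\Sigma .
\]
\end{theorem}

We prepare for the proof by decomposing $Q$ under the isotropy group. If
\[
 \phi=e^{i\theta}\Bigl(\phi_0+\sum_{k\ge1}\bigl(u_ke^{ik\theta}-\bar v_ke^{-ik\theta}\bigr)\Bigr)
\]
with axisymmetric coefficients, then $Q(\phi)=Q_0(\phi_0)+\sum_{k\ge1}Q_k(u_k,v_k)$, where
\begin{align*}
 Q_0(\phi_0)&=\langle\phi_0,H_1\phi_0\rangle+2\int\rho\,(\Re\phi_0)^2,\\
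 Q_k(u,v)&=\langle u,(H_{k+1}-k\Omega)u\rangle+\langle v,(H_{k-1}+k\Omega)v\rangle+\int\rho\,|u-v|^2 .
\end{align*}
The forms $Q_k$ with $k\ge1$ have real coefficients, so we take $u$ and $v$ to be real. If $\Phi$ is smooth and positive off the axis and $\eta$ is a test function, integration by parts gives
\begin{equation}\label{eq:gs}
 \langle\Phi\eta,H_j\Phi\eta\rangle=\int\Phi^2|\nabla\eta|^2+\eta^2\,\Phi H_j\Phi,
 \qquad\text{in particular}\qquad \langle f\eta,H_1f\eta\rangle=\int\rho|\nabla\eta|^2 .
\end{equation}
Thus $H_1\ge0$, with kernel spanned by $f$.

Set $F=f/r$ and $\sigma=rf_r/f=s\rho_s/\rho$, and define
\[
 \cD X=sF^{-1}(H_1+1/s)(FX)=-s\bigl(\Delta X+2\nabla\log F\cdot\nabla X\bigr)+2\sigma X .
\]
For a function of $s$ alone, $\cD X=-4s^2X''-4s\sigma X'+2\sigma X$. Since $f_r=F\sigma$, differentiating $H_1f=0$ with respect to $r$ gives
\begin{equation}\label{eq:sigma}
 (\cD+2s\rho)\,\sigma=2(1-V_ss^2).
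\end{equation}
Now write $\Omega=2\lambda$, let $X$ and $Y$ be smooth and positive off the axis, and let $\alpha,\beta$ be test functions. From (\ref{eq:gs}) we obtain
\begin{equation}\label{eq:rep}
\begin{split}
 Q_1(FX\alpha,FY\beta)&=\int\frac\rho s\bigl(X^2|\nabla\alpha|^2+Y^2|\nabla\beta|^2\bigr)+\int P,\\
 P&=\frac{\rho}{s^2}\Bigl(s\rho XY(\alpha-\beta)^2+XR_1\alpha^2+YR_2\beta^2\Bigr),
\end{split}
\end{equation}
where
\[
 R_1=\cD X+2(1-\lambda s)X+s\rho(X-Y),\qquad R_2=\cD Y-2(1-\lambda s)Y-s\rho(X-Y).
\]
The choice $X=1-\sigma$, $Y=1+\sigma$ corresponds to a translation, because
\begin{equation}\label{eq:transl}
 (\partial_1+i\partial_2)\psi=F(1-\sigma)e^{2i\theta},\qquad(\partial_1-i\partial_2)\psi=F(1+\sigma).
\end{equation}
Comparison with the translation mode is the method used for the Ginzburg--Landau vortex by Mironescu \cite{Mi95} and by del Pino, Felmer and Kowalczyk \cite{DFK04}. In a trap $1+\sigma$ changes sign, and we shall use this mode only near the axis.

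Finally, put $\mb=\mu^{1/3}+|m|$ and divide space into a bulk, a layer and an exterior:
\[
 \cB=\{m\ge\mu^{3/8}\},\qquad \cL=\{-2\mu^{1/3}\le m<\mu^{3/8}\},\qquad \cE=\{m<-2\mu^{1/3}\}.
\]
The bounds on $\rho$ and $\sigma$ that we need, and two weighted inequalities, are Lemmas \ref{lem:sigma}--\ref{lem:hardy} below. Their proofs are independent of the theorem.

\begin{proofof}{Theorem \ref{thm}}
We proceed in three steps. In the first we show that $Q_k$ is positive for all $k\ge2$ when $0<\Omega\le c\mu^{-1/3}$. In the second, which is the main one, we show that $Q_1$ is positive when $C\mu^{-1}\log\mu\le\Omega\le2\mu^{-1/3}$. In the third we choose a velocity common to both ranges and deduce stability. Throughout, $\mu$ is large.

\medskip

(1) Let $k\ge2$, and write $u=f(q+p)$, $v=f(q-p)$ with test functions $p,q$. By (\ref{eq:gs}),
\[
 \tfrac12Q_k=\int\rho\Bigl[|\nabla p|^2+|\nabla q|^2+\frac{(kq+(2-\Omega s)p)^2}{s}
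 +\Bigl(2\rho+\frac{k^2-4}{s}+4\Omega-\Omega^2s\Bigr)p^2\Bigr].
\]
Let $0<\Omega\le\mu^{-1/3}$, and let $\chi$ be a cutoff equal to $0$ for $s\le1$ and to $1$ for $s\ge1/\Omega$, with $|\nabla\chi|^2\le C\Omega$. Since $s\le(\mu-m)/a\le\mu^{2/3}\mb/a$, we have $\Omega^2s\le\Omega+C\Omega^2\mu^{2/3}\,\mb\chi^2$. Outside $\cE$, Lemma \ref{lem:TF}(a) gives $\rho\asymp\mb$ on the support of $\chi$. Applying Lemma \ref{lem:hardy}(a) to $\chi p$, we get
\[
 \int\mb\rho\chi^2p^2\le C\int\rho\bigl(|\nabla p|^2+\rho p^2+\Omega p^2\bigr).
\]
Hence, if $\Omega^2\mu^{2/3}$ is small enough,
\[
 \tfrac12Q_k\ge\int\rho\Bigl[2\Omega p^2+s^{-1}\bigl(kq+(2-\Omega s)p\bigr)^2\Bigr].
\]
This extends to the whole form domain by density and Fatou's lemma, so $Q_k(u,v)>0$ unless $u=v=0$.

\medskip

(2) Let $K\ge900/a^2$ be a constant, to be fixed at the end of this step, and suppose that
\[
 K^2\mu^{-1}\log\mu\le\lambda\le\mu^{-1/3}.
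\]
The constants $c,C$ will not depend on $K$ or $\lambda$. Terms $o(1)$ tend to zero uniformly as $\mu\to\infty$ with $K$ fixed.

\smallskip
\emph{The comparison functions.} Put $\delta=K/\mu$ and
\[
 g_0(s)=\Bigl(1+\frac s\delta\Bigr)^{-1/2}\Bigl(1+\frac s{K\delta}\Bigr)^{-1/2}(1+\lambda s)^{-1},
 \qquad\Lambda(s)=\lambda-\int_0^sg_0(s')\,ds' .
\]
The function $(1+\lambda s)g_0$ lies between $\delta/(s+\delta)$ and $\sqrt K\,\delta/(s+\delta)$. Therefore $\int_0^\infty g_0\le3\sqrt K\,\delta\log\mu\le\lambda/10$, and $\frac9{10}\lambda\le\Lambda\le\lambda$. Define $b(s)$ by $b(0)=1$ and $b'/b=\Lambda/(1+\frac32\lambda s)$. It is increasing and concave, since
\[
 g:=-\frac{b''}{b}=\frac{g_0}{1+\frac32\lambda s}+\frac{\Lambda(\frac32\lambda-\Lambda)}{(1+\frac32\lambda s)^2}>0 .
\]
Writing $\vartheta=sb'/b$, we have $0\le\vartheta\le\frac23$, $g\le2$ and $s^2g\le C$ for all $s$, and
\begin{equation}\label{eq:g}
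 g\ge\frac{\delta}{35(s+\delta)}\quad\text{for }s\le4/\lambda,\qquad\quad
 s^2g\ge\tfrac17\ \text{ and }\ \vartheta\ge\tfrac12\quad\text{for }s\ge4/\lambda .
\end{equation}
In $\cB$ we have $s\le\mu/a$, and consequently
\begin{equation}\label{eq:w}
 gb^2\ge c\mu^{-1}w\quad\text{in }\cB,\qquad\text{where}\quad w=\frac{b^2}{s+\delta}.
\end{equation}

Fix a smooth function $\zeta(s)$ with values in $[0,1]$, equal to $1$ for $s\le\frac14$ and to $0$ for $s\ge\frac12$. In (\ref{eq:rep}) we take
\[
 X=b-\zeta\sigma,\qquad Y=b+\zeta\sigma .
\]
By Lemma \ref{lem:sigma}, $0<X\le2b$ and $\frac12b\le Y\le2b$ off the axis, and $X\ge cb$ for $s\ge\frac1{32}$. Using (\ref{eq:sigma}) we find $R_1=R+S$ and $R_2=R-S$, with
\begin{equation}\label{eq:RS}
\begin{split}
 R&=4s^2gb+2\sigma\bigl((1-2\vartheta)b-(1-\lambda s)\zeta\bigr),\\
 S&=2(1-\lambda s)b-2\zeta(1-V_ss^2)+4s^2\zeta''\sigma+4s\zeta'\sigma^2+8s^2\zeta'\sigma_s .
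\end{split}
\end{equation}

\smallskip
\emph{The term $P$ near the axis.} Let $s\le\frac14$ and $\tb=b-1-\lambda s$. Then (\ref{eq:RS}) becomes
\begin{equation}\label{eq:RSaxis}
 R=4s^2gb+2\sigma(\tb-2s\tb'),\qquad S=2(V_s-\lambda^2)s^2+2(1-\lambda s)\tb .
\end{equation}
Here $\tb(0)=\tb'(0)=0$, $-\lambda\le\tb'\le0$ and $-\tb''=gb=g_0+o(1)$. In particular $\tb\le0$ and
\[
 |\tb|\le s|\tb'|,\qquad 0\le\tb-2s\tb'\le2s|\tb'|\le\min(2\lambda s,\,Cs^2).
\]
As $\sigma\ge-s$, it follows that $R\ge(4g_0-o(1))s^2$, while $S\le2s^2$. Thus $R_2\ge-3s^2$. For $s\le\delta$ we have $g_0\ge\frac7{10}$, and so $R_2\ge\frac12s^2$.

To bound $R_1$, note that $g_0(ts)\le t^{-1/2}(1+s/\delta)^{-1/2}$ for $0<t\le1$. Taylor's formula then gives
\[
 2|\tb|\le\bigl(\tfrac83(1+s/\delta)^{-1/2}+o(1)\bigr)s^2 .
\]
The quantity $\frac83(1+s/\delta)^{-1/2}$ is at most $4g_0$ if $s\le K\delta$, and at most $a/2$ if $s\ge K\delta$. In either case $R_1\ge as^2$. Discarding the first term of $P$, we conclude that
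\begin{equation}\label{eq:Paxis}
 P\ge\rho\,(aX\alpha^2-C\beta^2)\quad\text{for }s\le\tfrac14,\qquad\quad
 P\ge\tfrac14\rho\beta^2\quad\text{for }s\le\delta .
\end{equation}
These bounds hold along the entire axis, and use no lower bound for $\rho$.

\smallskip
\emph{The term $P$ in the bulk.} Let $A\ge A_0$ be a large constant, with $A_0$ as in Lemma \ref{lem:TF}, and consider first the points of $\cB$ with $sm\ge A$. There $\rho\asymp m$ and $|\sigma|\le C(s+1/s)/m$. If $A$ is large then $\zeta|\sigma|\le\frac14$, so $X,Y\asymp b$. We have
\[
 XR_1\alpha^2+YR_2\beta^2=(bR-\zeta\sigma S)(\alpha^2+\beta^2)+(bS-\zeta\sigma R)(\alpha^2-\beta^2).
\]
We use half of the term $s\rho XY(\alpha-\beta)^2$ to complete the square with the last term. This gives
\begin{equation}\label{eq:Pgood}
 P\ge\rho b^2\Bigl[(4g-e)(\alpha^2+\beta^2)+\frac{cm}{s}(\alpha-\beta)^2\Bigr],
\end{equation}
where
\[
 e=4g-\frac{bR-\zeta\sigma S}{s^2b^2}+\frac{(bS-\zeta\sigma R)^2}{s^3b^2\rho XY}.
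\]
For $s\le\frac12$, equations (\ref{eq:RS}) and (\ref{eq:RSaxis}) and Lemma \ref{lem:TF}(c) show that $|R|+|S|\le Cs^2$ and $|R-4s^2gb|\le Cs^2|\sigma|$. Hence $e\le C|\sigma|+Cs/m$. For $s\ge\frac12$,
\[
 e=\frac{2\sigma(2\vartheta-1)}{s^2}+\frac{4(1-\lambda s)^2}{s^3\rho}.
\]
It follows that $e\le C/(sm)$ for all $s\le4/\lambda$, with $C$ independent of $A$. For $s\ge4/\lambda$ we use $0\le2\vartheta-1\le\frac13$ and the one-sided bound $\sigma\le C/s$ of Lemma \ref{lem:sigma} to get
\[
 s^2e\le C\lambda+C\lambda^2s/m\le C\mu^{-1/24},
\]
so that $e\le g$ there. By (\ref{eq:g}) we can now fix $A$, depending only on $V$, so that $e\le3g$ whenever both $sm\ge A$ and $\delta m\ge A$.

We claim that throughout $\cB$,
\begin{equation}\label{eq:Pbulk}
 P\ge c\mu^{-1}\rho w\bigl(\beta^2+\mathbf 1_{s\ge1/32}\,\alpha^2\bigr)-Cm^{-1}\rho w\beta^2\,\mathbf 1_{\delta m<A}.
\end{equation}
There are four cases. If $sm\ge A$ and $\delta m\ge A$, use (\ref{eq:Pgood}) and (\ref{eq:w}). If $sm\ge A>\delta m$, then $s>\delta$, so $b^2/s\asymp w$, and the error in (\ref{eq:Pgood}) is at most $Cm^{-1}\rho w(\alpha^2+\beta^2)$. We write $\alpha^2\le2\beta^2+2(\alpha-\beta)^2$ and absorb the last part in the second term of (\ref{eq:Pgood}). In the remaining two cases $sm<A$, so $s<\frac1{32}$. If $\delta m\ge A$, then $s<\delta$ and $w\le2\mu$, and the second bound in (\ref{eq:Paxis}) applies. If $\delta m<A$, then $w\ge m/(2A)$, and the first bound in (\ref{eq:Paxis}) applies. This proves (\ref{eq:Pbulk}).

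\smallskip
\emph{Absorbing the negative terms.} For $s\ge\frac14$, equation (\ref{eq:RS}) and Lemmas \ref{lem:sigma} and \ref{lem:TF}(c) give $|R|+|S|\le C\mb^{1/2}(1+s)b$, and therefore
\begin{equation}\label{eq:Pout}
 P\ge-C\mb^{1/2}\rho\,\frac{b^2}{1+s}\,(\alpha^2+\beta^2).
\end{equation}
Let $\chi(s)$ now be a fixed cutoff equal to $0$ for $s\le\frac18$ and to $1$ for $s\ge\frac14$. Define $\eta_1=\chi b\alpha/\sqrt{1+s}$, $\eta_2=b\beta/\sqrt{1+s}$ and
\[
 \cN=\int\rho w\Bigl(|\nabla\beta|^2+\frac{\beta^2}\mu\Bigr)
 +\int_{s\ge1/32}\rho w\Bigl(|\nabla\alpha|^2+\frac{\alpha^2}\mu\Bigr)
 +\int_{\{1/32\le s\le1/4\}\setminus\cB}\rho\alpha^2 .
\]
Insert in (\ref{eq:rep}) the bound (\ref{eq:Pbulk}) on $\cB$, and the bounds (\ref{eq:Paxis}) and (\ref{eq:Pout}) on its complement. Since $\mu^{-1}w\le Cb^2/(1+s)$, the result is
\begin{equation}\label{eq:Q1}
 Q_1\ge c\cN-C\int_{\cB\cap\{m<A\mu/K\}}\frac{\rho w\beta^2}{\mb}
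 -C\int_{\cL\cup\cE}\mb^{1/2}\rho\,(\eta_1^2+\eta_2^2).
\end{equation}
Because $\vartheta\le\frac23$, Lemma \ref{lem:hardy}(b) applies to $\beta$ with the pair of weights $(w,w)$, and to $\alpha$ with the pair $(w\mathbf 1_{s\ge1/8},\,w\mathbf 1_{s\ge1/32})$. Taking $M=A\mu/K$, we see that the first integral in (\ref{eq:Q1}) is at most $CK^{-1}(\log K)\,\cN$. Taking $M=\mu^{3/8}$ and $M=\mu^{1/3}$, we obtain for $j=1,2$
\[
 \int_{\cL}\mb^{1/2}\rho\eta_j^2\le C\mu^{-1/16}(\log\mu)\,\cN,\qquad
 \mu^{1/3}\int_{\cL\cap\{m\le0\}}\rho\eta_j^2\le C(\log\mu)\,\cN .
\]
The gradient of $\log(b/\sqrt{1+s})$ is bounded, so $\int_{m\le0}\rho|\nabla\eta_j|^2\le C\cN+C\int_{m\le0}\rho\eta_j^2$. As $\mb\ge\mu^{1/3}$ is large, Lemma \ref{lem:hardy}(a) then gives $\int_\cE\mb\rho\eta_j^2\le C(\log\mu)\,\cN$, whence
\[
 \int_\cE\mb^{1/2}\rho\eta_j^2\le C\mu^{-1/6}(\log\mu)\,\cN .
\]
We choose $K$ large, and then $\mu$ large, and obtain $Q_1\ge c\cN$.

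In particular $Q_1(u,v)\ge c\mu^{-1}\int s\,v^2/(s+\delta)$, and by density this holds on the whole form domain. If $Q_1(u,v)=0$, then $v=0$. A null vector of a non-negative form solves its Euler--Lagrange equations, and the equation obtained by varying $v$ now reads $\rho u=0$. So $Q_1$ is positive.

\medskip

(3) For large $\mu$ the range $2K^2\mu^{-1}\log\mu\le\Omega\le c\mu^{-1/3}$ is not empty. Take $\Omega$ in it. The form $Q_0$ is non-negative and vanishes only on $i\RR f$, so by (1) and (2) the form $Q$ is non-negative and vanishes only on $i\RR\psi$. From $2\sqrt a\,|L(\phi)|\le\int|\nabla\phi|^2+V|\phi|^2$ we see that $Q$ becomes coercive on $\Sigma$ after adding a multiple of $\|\phi\|_{L^2}^2$. Since $\Sigma$ embeds compactly in $L^2$, the velocity $\Omega$ is definite.

The definite velocities form an open interval, because $Q$ is affine in $\Omega$ and $L-N$ is a bounded form on $\Sigma$. We have just shown that $\Omega_-\le C\mu^{-1}\log\mu$ and $\Omega_+\ge c\mu^{-1/3}$. The two opposite inequalities are proved in Example \ref{eg}.

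Now fix a definite velocity, and let $d(\Psi)$ be the distance in $\Sigma$ from $\Psi$ to the circle $\{e^{i\gamma}\psi\}$. When $d(\Psi)$ is small, choose $\gamma$ to minimize the $L^2$ distance and write $\Psi=e^{i\gamma}(\psi+\phi)$. Then $\phi$ is orthogonal to $i\psi$, and $\|\phi\|_\Sigma$ is comparable to $d(\Psi)$. Since $\Sigma\subset L^4$, we have $h_\Omega(\Psi)-h_\Omega(\psi)=Q(\phi)+O(\|\phi\|_\Sigma^3)$. Near the circle, $h_\Omega-h_\Omega(\psi)$ is therefore bounded above and below by positive multiples of $d^2$, with constants depending on $\mu$. As $h_\Omega$ is conserved and $t\mapsto d(\Psi(t))$ is continuous, the stability estimate follows.
\end{proofof}

\begin{lemma}\label{lem:sigma}
With $\kappa=3/\sqrt a$, we have $-s\le\sigma\le\kappa/(s+\kappa)$ at every point off the axis.
\end{lemma}

\begin{proof}
We use the following maximum principle. Suppose that $Z$ is smooth off the axis, that $Z_-\le|1-\sigma|+s$, and that $(\cD+W)Z\ge0$ on $\{Z<0\}$ for some function $W\ge0$. Then $Z\ge0$. To see this, put $G=FZ_-$. By (\ref{eq:transl}), both $G$ and $G/r$ are in $L^2$. Multiplying the differential inequality by $\eta^2GF/s$, with $\eta$ a test function, gives
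\[
 \langle\eta G,(H_1+1/s)\eta G\rangle\le\int|\nabla\eta|^2G^2 .
\]
The right side tends to zero along a sequence of cutoffs increasing to $1$, and $H_1\ge0$. So $G=0$.

Put $y=1-\sigma$. By (\ref{eq:sigma}),
\[
 (\cD+2+2s\rho)\,y=2V_ss^2+2s\rho,\qquad(\cD+2s+2s\rho)(\sigma+s)=2+2(1-V_s)s^2+2s^2\rho .
\]
Both right sides are positive, so $y\ge0$ and $\sigma\ge-s$. Next let $y_0=s/(s+\kappa)$. Where $0\le y<y_0$,
\[
 (\cD+2)\,y_0=\frac{8\kappa s^2}{(s+\kappa)^3}+\frac{4s^2+2ys(\kappa-s)}{(s+\kappa)^2}\le\frac{14s^2}{\kappa^2}\le2V_ss^2 .
\]
Hence $(\cD+2+2s\rho)(y-y_0)\ge0$ there, and $y\ge y_0$.
\end{proof}

The next lemma consists of Thomas--Fermi estimates, obtained by standard barrier arguments. Much finer information is available for the state without a vortex \cite{KS15}, including the spectral gap of order $\mu^{1/3}$ that lies behind step (1).

\begin{lemma}\label{lem:TF}
There is a constant $A_0$, depending only on $V$, such that the following hold for large $\mu$.
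\begin{itemize}
\item[(a)] $\rho\le C\mb$ everywhere, and $\rho\asymp\mb\min(1,s\mb)$ outside $\cE$.
\item[(b)] Where $m\ge\frac12\mu^{3/8}$ and $sm\ge A_0$, we have $|\sigma|\le C(s+1/s)/m$. If in addition $s\ge4/a$, then $\sigma\le-cs/m$.
\item[(c)] For $\frac14\le s\le\frac12$ we have $|\nabla\sigma|\le C\mb^{1/2}$, and $|\nabla\sigma|\le C$ at those points that lie in $\cB$.
\end{itemize}
\end{lemma}

\begin{proof}
A subscript $0$ on $r$, $s$, $m$ or $F$ denotes the value at the point $x_0$ under consideration. By (\ref{eq:V}), $m_+$ has Lipschitz constant $C\sqrt\mu$. Also $|\nabla m|\le C\mb^{3/2}$, so $\mb$ varies by a bounded factor on balls of radius $c\mb^{-1/2}$.

(a) Let $\ell=\mu^{-1/6}$, and let $M$ be the maximum of $m_+$ on the ball of radius $\ell$ about $x_0$. On this ball $\Delta f\ge f^3-Mf$ off the axis, and $f=0$ on the axis. The Keller--Osserman barrier $Z=\sqrt M+3\ell/(\ell^2-|x-x_0|^2)$ satisfies $\Delta Z\le Z^3-MZ$, so $f-Z$ has no positive maximum. Thus $\rho(x_0)\le C(M+\mu^{1/3})\le C\mb(x_0)$.

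Next we show that, if $A_1$ is a large enough constant,
\begin{equation}\label{eq:lower}
 \rho\ge\tfrac23m\qquad\text{on}\quad\mathcal G=\{m\ge A_1\mu^{1/3},\ sm\ge A_1\}.
\end{equation}
For $x_0\in\mathcal G$, the closed ball of radius $\pi\sqrt{6/m_0}$ about $x_0$ misses the axis, and $m-1/s\ge\frac56m_0$ on it. Let $\varphi$ be its first Dirichlet eigenfunction, with maximum value $\varphi(x_0)=1$. The eigenvalue is $m_0/6$. Let $\tau$ be the largest number with $\tau\varphi\le f$. At a point of contact $\Delta f\ge-\frac16m_0f$, so the equation $H_1f=0$ gives $\rho\ge\frac23m_0$ there. Hence $\rho(x_0)\ge\tau^2\ge\frac23m_0$.

Regard $F$ as a function on $\RR^4\times\RR$, radial in the first factor. It is bounded and satisfies $\Delta F=(\rho-m)F$, also across the axis, which has codimension four. Since $|\rho-m|\le C\mb$, the Harnack inequality and the interior gradient estimate give
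\begin{equation}\label{eq:harnack}
 |\nabla\log F|\le C\mb^{1/2}.
\end{equation}
Start from any point outside $\cE$. If $m<2A_1\mu^{1/3}$, move towards the origin until $m=2A_1\mu^{1/3}$. This changes $s$ by a factor $1+o(1)$. If then $sm<A_1$, move horizontally away from the axis until $sm=A_1$. The path ends in $\mathcal G$, has length at most $C\mb^{-1/2}$, and $\mb$ varies by a bounded factor along it. By (\ref{eq:lower}) and (\ref{eq:harnack}), $F^2\asymp\mb/\max(s,1/\mb)$ at the starting point. This proves (a), since $\rho=sF^2$.

(b) Take $A_0=4A_1$, and consider the ball about $x_0$ of radius $d=c\min(r_0,m_0/\sqrt\mu)$. For small $c$, both $s$ and $m$ stay within a factor $2$ of their central values. The ball therefore lies in $\mathcal G$, and $F\asymp F_0$ on it. Equation (\ref{eq:sigma}) says that
\[
 (-\Delta+W)(F\sigma)=2F(1/s-V_ss),\qquad W=2/s+3\rho-m,
\]
and $W\asymp m_0$ by (\ref{eq:lower}). Write $F\sigma=p_1+p_2$, where $p_1$ solves this equation with zero boundary values and $p_2$ solves the homogeneous equation. The maximum principle gives $|p_1|\le CF_0(s_0+1/s_0)/m_0$. By Lemma \ref{lem:sigma}, $|p_2|\le CF_0(1+s_0)$ on the boundary. Since $d\sqrt{m_0}\ge c\min(\sqrt{s_0m_0},\mu^{1/16})$, comparison with a radial solution for constant potential gives
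\[
 |p_2(x_0)|\le CF_0(1+s_0)\,e^{-cd\sqrt{m_0}}\le CF_0(1+s_0)\bigl((s_0m_0)^{-2}+\mu^{-2}\bigr).
\]
The first assertion follows. If $s_0\ge4/a$, the right side of the equation is at most $-cF_0s_0$ on the ball, and $d\sqrt{m_0}\ge1$. Comparison with constant potential now gives $p_1(x_0)\le-cF_0s_0/m_0$, whereas $|p_2(x_0)|\le CF_0s_0/m_0^2$.

(c) Equation (\ref{eq:sigma}) can also be written as
\[
 \Delta\sigma+2\nabla\log F\cdot\nabla\sigma=2\rho\sigma+2(\sigma^2-1+V_ss^2)/s .
\]
By (a), (\ref{eq:harnack}) and Lemma \ref{lem:sigma}, the interior gradient estimate on a ball of radius $c\mb^{-1/2}$ gives $|\nabla\sigma|\le C(\mb^{1/2}\sup|\sigma|+\mb^{-1/2})$ at its centre. The supremum over the ball is at most $1$ by Lemma \ref{lem:sigma}, and at most $C/m$ by (b) when the centre is in $\cB$.
\end{proof}

\begin{lemma}\label{lem:hardy}
Let $\mu$ be large and let $\eta$ be a bounded axisymmetric Lipschitz function.
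\begin{itemize}
\item[(a)] We have
\[
 \int_\cE\mb\rho\eta^2\le C\int_{m\le0}\rho|\nabla\eta|^2+C\mu^{1/3}\int_{\cL\cap\{m\le0\}}\rho\eta^2 .
\]
\item[(b)] Let $w_1,w_2\ge0$ be functions of $s$ such that $w_1(s)\le16\,w_2(s')$ whenever $s/4\le s'\le s$. If $\mu^{1/3}\le M\le c\mu$, then
\[
 \int_{-2\mu^{1/3}\le m\le M}\frac{\rho w_1\eta^2}{\mb}\le C\,\frac M\mu\,\log\frac\mu M\int\rho w_2\Bigl(|\nabla\eta|^2+\frac{\eta^2}\mu\Bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\chi$ be a cutoff equal to $1$ on $\cE$ and to $0$ where $m\ge0$, with $|\nabla\chi|^2\le C\mu^{1/3}$. By (\ref{eq:gs}) and approximation,
\[
 \int\rho|\nabla(\chi\eta)|^2=\langle f\chi\eta,H_1f\chi\eta\rangle\ge\int|m|\,\rho\chi^2\eta^2 .
\]
Since $\mb\le\frac32|m|$ on $\cE$, the claim follows.

(b) We work on a ray $x=tp$ with $V(p)=\mu$, so that $|p|^2\asymp\mu$. By (\ref{eq:V}), $m$ decreases along the ray, and $\mb\asymp\mu^{1/3}+\mu|1-t|$ for $\frac12\le t\le2$. The domain of the integral on the left meets the ray in an interval on which $|1-t|\le CM/\mu\le\frac1{10}$. For such a $t$, and for $t_0\in[\frac{11}{20},\frac34]$, the Cauchy--Schwarz inequality gives
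\[
 \eta(tp)^2\le2\eta(t_0p)^2+C\mu\int_{t_0}^t\frac{d\tau}{\mb}\ \int_{t_0}^t\mb\,|\nabla\eta|^2\,d\tau .
\]
The first integral is at most $C\mu^{-1}\log(1/|1-t|)$. For $t>1$ this uses $t-1\le C\mu^{-2/3}$. Averaging over $t_0$, where $\mb\asymp\mu$, we get
\[
 \eta(tp)^2\le C\log\frac1{|1-t|}\int_{11/20}^t\mb\Bigl(|\nabla\eta|^2+\frac{\eta^2}\mu\Bigr)d\tau .
\]
For $\frac{11}{20}\le\tau\le t$ we have $\frac14s(tp)\le s(\tau p)\le s(tp)$ and $\mb(\tau p)\ge\frac13\mb(tp)$. By Lemma \ref{lem:TF}(a), the value of $\rho w_1/\mb$ at $tp$ is therefore at most $C$ times the value of $\rho w_2/\mb$ at $\tau p$. Multiply the last inequality by the former value and integrate in $t$. The logarithm contributes $C(M/\mu)\log(\mu/M)$. Finally integrate over all directions, noting that the Jacobian of polar coordinates varies by a bounded factor along each segment.
\end{proof}

\begin{example}\label{eg}
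Two explicit perturbations show that the velocity can be neither too small nor too large. This completes the estimates of $\Omega_\pm$ in Theorem \ref{thm}.

The first displaces the vortex core while leaving the outer part of the density in place. Let $T=(F(1-\sigma),F(1+\sigma))$ be the translation mode and $U=(-F\sigma_-,F\sigma_-)$. Both lie in the form domain of $Q_1$, by (\ref{eq:transl}) and the bound $\sigma_-\le s$. For $T$ the residuals are $R\pm S$, with $R=\Omega s\sigma$ and $S=2V_ss^2-\Omega s$. Writing $B$ for the bilinear form of $Q_1$, and testing (\ref{eq:sigma}) with $\sigma_-$ for the last identity, we find
\begin{gather*}
 B(T,T)=4\int\frac{\rho\sigma}{s}(\Omega-V_ss),\qquad B(T,U)=2\int\frac{\rho\sigma_-}{s}(\Omega-2V_ss),\\
 B(U,U)=-4\int\frac{\rho\sigma_-}{s^2}(1-V_ss^2).
\end{gather*}
Since $\rho\sigma/s=\rho_s$, these add up to
\begin{equation}\label{eq:trial}
 \tfrac14Q_1(T+U)=\int(\Omega-V_ss)(\rho_s)_+-\int\frac{(\rho_s)_-}{s}.
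\end{equation}
This is negative for $\Omega\le0$. In particular the test fails in the laboratory frame, for every $\mu$.

For large $\mu$ we can say more. As $\rho$ vanishes on the axis and at infinity, $\int(\rho_s)_+=\int(\rho_s)_-$. We claim that this is at most $C\mu^{3/2}$. On $\cB\cap\{s\ge1\}$, which has volume at most $C\mu^{3/2}$, Lemma \ref{lem:TF} gives $|\rho_s|\le C$. Elsewhere we use $(\rho_s)_-\le\rho$, from Lemma \ref{lem:sigma}. By Lemma \ref{lem:TF}(a), the integral of $\rho$ over $\cB\cap\{s\le1\}$ is at most $C\mu^{3/2}$, and its integral over $\cL$ is at most $C\mu^{5/4}$. The latter bound also holds over $\cE$, by Lemma \ref{lem:hardy}(a) with $\eta=1$. This proves the claim. On the other hand, Lemma \ref{lem:TF} gives $(\rho_s)_-\ge c$ where $4/a\le s\le\mu/4$ and $x_3^2\le\mu/4$, so the last integral in (\ref{eq:trial}) is at least $c\sqrt\mu\log\mu$. Hence $Q_1(T+U)<0$ whenever $\Omega\le c\mu^{-1}\log\mu$.

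The second perturbation is a surface wave. Take $v=0$, and let $u$ be a standard bump function of $(r,x_3)$, of width $\mu^{-1/6}$, centred at the point where $x_3=0$ and $V=\mu$. On its support $s\asymp\mu$ and $\rho+|m|\le C\mu^{1/3}$. Therefore
\[
 Q_k(u,0)\le\bigl(C\mu^{1/3}+Ck^2/\mu-k\Omega\bigr)\int u^2 .
\]
With $k=\lceil\mu^{2/3}\rceil$ this is negative as soon as $\Omega\ge C\mu^{-1/3}$.
\end{example}

\end{document}
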